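# Deletion Robust Submodular Maximization over Matroids against Adaptive Adversaries

Claude

*Autonomous unpublished manuscript*

## Abstract

A deletion robust summary is a small subset of a dataset that still contains a valuable feasible solution after $d$ elements are deleted. For a monotone submodular objective and a matroid of rank $k$, summaries of size $\tilde O(k+d)$ have been known only against an adversary that cannot see them. We give deterministic algorithms whose summaries have the optimal size $O(k+d)$ and work for all deletion sets simultaneously.

In a single pass with $O(k+d)$ memory we obtain a $3.147$-approximation. This matches the best ratio known for randomized algorithms without deletions, where the known lower bound is $3.139$. For a cardinality constraint we obtain the optimal streaming ratio $2+\varepsilon$. In the centralized setting we obtain $2+\varepsilon$ for every matroid. These results rest on a general filter that adds $O(d)$ to the memory of a greedy-type algorithm, where the previous reduction multiplied it by $d$. We also show that an adaptive adversary is strictly stronger than an oblivious one.

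## 1 Introduction

Many selection tasks in machine learning, such as summarizing a corpus or recommending items, ask for a set that maximizes a monotone submodular function. Matroids express the usual side conditions, for example a bound on the size of the set or a quota for each category.

When the data is too large to keep, one stores a summary and selects from it later. By then some of the data may be gone, because its owners withdrew it or a user rejected it. A useful summary has to anticipate such deletions.

### 1.1 The Deletion Robust Approach

In Phase I, an algorithm reads a ground set $V$ and keeps a summary $W\subseteq V$. An adversary then deletes a set $D$ of at most $d$ elements. In Phase II, the algorithm returns a feasible subset of $W\setminus D$, which is compared with the best feasible subset of $V\setminus D$. A constant ratio requires $|W|=\Omega(k+d)$, where $k$ is the rank of the matroid [7].

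Much depends on what the adversary knows. An *oblivious* adversary fixes $D$ without seeing the algorithm's random choices. An *adaptive* adversary inspects $W$ first. The second model is the relevant one whenever deletions are reactions to what a system has kept or shown.

Mirzasoleiman, Karbasi and Krause [16] handle adaptive deletions with $d+1$ copies of a streaming algorithm, which takes $\Omega(kd)$ memory. Dütting, Fusco, Lattanzi, Norouzi-Fard and Zadimoghaddam [7] took up the question of reducing this cost. With $\tilde O(k+d)$ elements they obtained ratio $3.582$ in the centralized setting and $5.582$ in streaming. Zhang, Tatti and Gionis [20] improved the streaming result to ratio $4$ with $O(k+d)$ elements.

These space-efficient algorithms assume an oblivious adversary. They protect a solution by sampling its elements from large pools, and their analyses fail if the adversary sees the samples. To our knowledge, no constant-factor summary of size $o(kd)$ was known for general matroids against an adaptive adversary.

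### 1.2 Our Results

We settle the summary size in the adaptive model, and improve the ratios known in the oblivious model. All our algorithms are deterministic and use $O(k+d)$ space for fixed accuracy. The table omits additive $\varepsilon$ terms.

| Setting | Previous, oblivious, size $\tilde O(k+d)$ | Previous, adaptive | This paper, adaptive | Lower bound |
|---|---|---|---|---|
| Streaming, matroid | $4$ [20] | $4$, size $O(kd)$ [5, 16] | **3.147** | $3.139$ [13] |
| Streaming, cardinality | $2$ [14] | $2$, size $\tilde O(kd)$ [2, 16]; about $6.7$, size $\tilde O(k+d)$ [17] | **2** | $2$ [10] |
| Streaming, $q$ matroids | $4q$ [20] | $4q$, size $O(kd)$ [5, 16] | $\mathbf{4q}$ | |
| Centralized, matroid | $3.582$ [7] | as in streaming | **2** | $e/(e-1)$, Section 6 |

The streaming lower bounds hold for randomized semi-streaming algorithms and $d=0$. Thus robustness to adaptive deletions and determinism together cost nothing in the ratio for a cardinality constraint, and at most $0.008$ for a matroid.

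The first row appears to be new even for $d=0$. The $3.147$-approximation of Feldman, Liu, Norouzi-Fard, Svensson and Zenklusen [9] samples the multilinear extension, and the best deterministic ratio we know of is $4$ [5].

The main idea is the following. We guess the optimal value $v$, run $N=O(k+d)$ copies of a greedy-type algorithm, and offer every element to all copies. If the gains of an element sum to less than $v$, we discard it. Otherwise we store it and give it to just enough copies to collect a total gain of $v$.

Each copy collects at most $v$, so at most $N$ elements are stored. Moreover, a deleted element takes away less than $2v$ from all copies together, and a discarded one withholds less than $v$. So any $d$ deletions and any $k$ discarded optimal elements cost the average copy only $O((k+d)v/N)$. In [16] the copies hold disjoint solutions and one of them is untouched. Here the copies share their elements and all may be damaged, but one is damaged only slightly.

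To obtain good ratios, each copy builds a fractional solution described by a constant number of coins. In streaming we round it after a short peeling argument that tolerates arbitrary deletions. In the centralized setting we build it in layers, and Phase II repairs the layers in reverse order.

### 1.3 Related Work

The two-phase model is due to Mitrović et al. [17], who treated cardinality constraints. Kazemi et al. [14] introduced sampling from large pools against oblivious adversaries. Avdiukhin et al. [1] studied knapsack constraints, and Dütting et al. [8] studied non-monotone objectives against oblivious adversaries. Combining [16] with the randomized algorithm of [9] gives ratio $3.147$ with $\tilde O(kd)$ memory [7].

For a cardinality constraint, Feldman et al. [10] give centralized ratios below $2$ with summaries of size $\Omega(kd)$. Our results are incomparable with those. Orlin et al. [18] study deletions from the final solution, with no second phase. Fully dynamic algorithms such as [3] minimize update time and may store the whole ground set.

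We use several known ideas:

- Threshold selection and a moving range of guesses come from [2], and swapping comes from [5].
- Resuming a streaming algorithm in Phase II is used in [20].
- Fractional exchanges and the constant $3.147$ come from [6, 9], and [9] also builds a fractional solution over several passes.
- Our additive prices resemble the local ratio method of [12].
- Sharing few coins among many elements, and rounding the result deterministically, are due to Buchbinder and Feldman [4].
- The product function in Section 6 is a standard hard objective [15].

## 2 Preliminaries

The function $f:2^V\to\mathbb R_{\ge0}$ is monotone and submodular, with $f(\emptyset)=0$. We write $f(u\mid A)=f(A+u)-f(A)$. For a vector $a$ we write $a(X)=\sum_{x\in X}a(x)$.

The feasible sets are the common independent sets of $q$ matroids. Here $q$ is a constant, and $q=1$ unless stated otherwise. We discard loops. Feasible sets have at most $k\ge1$ elements, and we put $K=k+d$. Let $\operatorname{opt}(U)$ be the largest value of a feasible subset of $U$. This function is subadditive.

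An algorithm is a *$\rho$-approximation* if, for every $D$ with $|D|\le d$, its output $S\subseteq W\setminus D$ is feasible and satisfies $\operatorname{opt}(V\setminus D)\le\rho f(S)$. Summary size and memory count both stored elements and auxiliary words.

We access $f$ and the matroids through value and independence oracles. A streaming algorithm queries only stored elements and the arriving one. As in [20], Phase II may query any subset of the summary, although its output must avoid $D$.

Fix a small $\varepsilon>0$ with $1/\varepsilon$ an integer. Every algorithm below makes at most $2^{\operatorname{poly}(1/\varepsilon)}\operatorname{poly}(|V|)$ oracle calls. For a *target* $v>0$ let $f_v=\min\{f,v\}$, which is again monotone and submodular.

**Prices.** Let $B$ be an independent set of one matroid, with positive weights $y$. The *price* $\pi_B(u)$ of an element $u$ is:

- $y(u)$, if $u\in B$;
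- $0$, if $u\notin B$ and $B+u$ is independent;
- otherwise, the least weight of a member of $B$ on the circuit of $B+u$.

To *insert* $u$ with a weight larger than $\pi_B(u)$, we remove a member that attains the price, if the price is positive, and add $u$ with that weight. The set stays independent.

**Lemma 2.1.** *Inserting $u$ with weight $w$ raises $y(B)$ by $w-\pi_B(u)$, makes the price of $u$ equal to $w$, and lowers no price. For every independent set $O$ we have $\pi_B(O)\le y(B)$.*

**Tokens.** Fix a target $v$ and positive integers $m,\ell$. Consider $\ell$ independent coins, each showing heads with probability $1/m$. A *token* is a pair $(u,j)\in V\times[\ell]$. For a set $X$ of tokens, define
$$R(X)=\{u:(u,j)\in X\text{ for some coin $j$ showing heads}\},\qquad G(X)=\mathbb E\,f_v(R(X)).$$
The function $G$ is monotone, submodular and at most $v$. We evaluate it exactly with $2^\ell$ oracle calls, so no coin is ever tossed. A *layer* is a set of tokens whose elements are distinct and form an independent set.

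We use the following result [4, Theorem 1.2]. Let $R$ be the union of those sets among $C_1,\dots,C_\ell$ that are selected, independently and with given probabilities. Suppose that the vector $(\Pr[u\in R])_u$ lies in the matroid polytope. Then a deterministic algorithm finds an independent $S$ with $f_v(S)\ge\mathbb E f_v(R)$, using $2^\ell\operatorname{poly}(|V|)$ oracle calls.

If $X$ is a union of $m$ layers, the marginal vector of $R(X)$ is dominated by an average of $m$ independent sets. Applying the result to the elements that have a token in $X$ gives the following.

**Lemma 2.2 (Rounding).** *If $X$ is a union of $m$ layers, we can deterministically find an independent set $S$ of elements of $X$ with $f_v(S)\ge G(X)$.*

**Credits.** A *credit vector* is a nonnegative vector $c$ on the tokens with $c(Y)\le G(Y)$ for all $Y$. Its total $|c|$ is at most $v$. The *residuals* of a token $x$ and of an element $u$ are
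$$r(x\mid c)=\min_{Y\ni x}\big(G(Y)-c(Y)\big),\qquad r(u\mid c)=\max_{j\in[\ell]}r((u,j)\mid c).$$
Lowering coordinates of a credit vector gives a credit vector. So does raising $c(x)$ by $r(x\mid c)$, after which $x$ has residual zero. Residuals never increase when $c$ increases. By monotonicity of $G$, they can be computed by submodular minimization over the support of $c$ together with $x$ [19].

**Lemma 2.3.** *Let $c^0,c^1,c^2$ be credit vectors with $c^0\le c^1$ and $c^0\le c^2$. For all sets of elements $O_1,O_2$,*
$$f_v(O_1\cup O_2)\le|c^1|+|c^2|-|c^0|+\frac m\ell\big(|c^1|+|c^2|\big)+m\sum_{a=1}^2\sum_{u\in O_a}r(u\mid c^a).$$

Lemmas 2.1 and 2.3 are proved in Appendix A.

## 3 A Deterministic Filter

A *gain process* for target $v$ is a deterministic procedure whose state assigns a *gain* $g(u)\ge0$ to every element. *Feeding* $u$ to the process updates the state and *earns* $g(u)$. Feeding an element of gain zero has no effect. We require two properties of every sequence of feeds:

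- No gain ever increases.
- The total amount earned is at most $v$.

In particular, every gain is at most $v$. We write $e(X)$ for the amount earned so far from elements of $X$.

> **Algorithm 1: Filter**, with target $v$ and $N$ gain processes whose gains are $g_1,\dots,g_N$.
>
> For each arriving element $u$:
> 1. If $\sum_{i}g_i(u)<v$, discard $u$.
> 2. Otherwise let $j(u)$ be the least $j$ with $\sum_{i\le j}g_i(u)\ge v$. Store $(u,j(u))$ and feed $u$ to processes $1,\dots,j(u)$.

The stored pairs determine all $N$ states. To recover process $i$, we replay in order the stored elements with $j(u)\ge i$. Only one state therefore needs to be in memory at a time.

**Lemma 3.1.** *Let $W$ be the set stored by the filter. Each element of $W$ earns a total in $[v,2v)$ over all processes, and $|W|\le N$. For every $D$ with $|D|\le d$ and every feasible subset $O$ of the input, the final states satisfy*
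$$\sum_{i=1}^N\big(e_i(D)+g_i(O\setminus W)\big)\le2Kv.$$

*Proof.* The first claim follows from the minimality of $j(u)$, since one gain is at most $v$. The processes earn at most $Nv$ together, so $|W|\le N$. A discarded element had total gain below $v$ on arrival, and gains do not increase. The sum is therefore at most $2dv+kv$. ∎

Our first example is a form of the swapping algorithm of [5]. The *swapping process* keeps a set $A$ and, for each matroid $h\in[q]$, a weighted independent set $B^h$. All these sets start empty. The gain of $u$ is $f_v(u\mid A)$ if this exceeds $2\sum_h\pi_{B^h}(u)$, and zero otherwise. Feeding $u$ sets $w(u)=g(u)$, adds $u$ to $A$, and inserts $u$ into every $B^h$ with weight $w(u)$.

This is a gain process, by submodularity, Lemma 2.1 and the identity $e(V)=f_v(A)$. Its solution $S=\bigcap_hB^h$ is feasible.

**Lemma 3.2.** *In every state of the swapping process, for every $D$ and every feasible $O$,*
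$$\tfrac12e(V)\le w(S)\le e(V),\qquad f_v(S\setminus D)\ge w(S)-e(D),\qquad f_v(O)\le4q\,w(S)+g(O).$$

The right target is $\operatorname{opt}(V\setminus D)$, which depends on $D$. The next lemma reduces the number of relevant targets to a constant.

**Lemma 3.3 (Tracker).** *A deterministic one-pass algorithm with $O(K)$ memory maintains a set $P$ of at most $6K$ elements and a nondecreasing number $s$, initially $0$. Let $U$ be the set of elements read so far. Just before every change of $s$, and at the end of the stream,*

*(a) $\operatorname{opt}(U\setminus P)\le s$;*

*(b) $\operatorname{opt}(U\setminus D)\ge s/(200q)$ for every $D$ with $|D|\le d$.*

Lemmas 3.2 and 3.3 are proved in Appendix B. Define
$$T(s)=\big\{(1+\varepsilon)^j:\ j\in\mathbb Z,\ s/(400q)\le(1+\varepsilon)^j\le s/\varepsilon\big\}.$$
This set has $O(\varepsilon^{-1}\log\varepsilon^{-1})$ members, and $T(0)=\emptyset$.

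**Corollary 3.4.** *Let $P,s$ be the final output of the tracker, and let $v^*=\operatorname{opt}(V\setminus D)$. At least one of the following holds:*

- *The greedy algorithm on $P\setminus D$ finds a solution of value at least $(1-\varepsilon)v^*/(q+1)$.*
- *Some $v\in T(s)$ satisfies $v\le v^*<(1+\varepsilon)v$.*

*Proof.* If $s\le\varepsilon v^*$, then (a) and subadditivity give $\operatorname{opt}(P\setminus D)\ge(1-\varepsilon)v^*$. Greedy is a $(q+1)$-approximation [11]. Otherwise (b) gives $s/(200q)\le v^*<s/\varepsilon$, and the largest power of $1+\varepsilon$ that is at most $v^*$ lies in $T(s)$. ∎

## 4 Centralized Algorithm

In this section $q=1$, and
$$m=\varepsilon^{-2},\qquad \ell=\varepsilon^{-3},\qquad N=mK/\varepsilon.$$
Each of $N$ copies builds $m$ layers, one per pass over $V$.

A layer is built by the *layer process*. Its state is a credit vector $c$ and a weighted independent set $B$. The gain of $u$ is $r(u\mid c)$ if this exceeds $(1+\varepsilon)\pi_B(u)$, and zero otherwise. Feeding $u$ raises the credit of a token of $u$ with largest residual by $g(u)$. It also inserts $u$ into $B$ with weight $g(u)$ and records that token.

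Residuals do not increase, prices do not decrease, and $|c|\le v$. So this is a gain process from any starting state. It has two properties that we use below:
$$r(u\mid c)\le(1+\varepsilon)\pi_B(u)+g(u)\quad\text{for all }u,\tag{1}$$
$$\text{a feed that earns $a$ raises $y(B)$ by at least }\tfrac{\varepsilon}{1+\varepsilon}a.\tag{2}$$

Let $\chi(B)$ be the vector that puts the weight of each member of $B$ on its recorded token. Then $|\chi(B)|=y(B)$, and the support of $\chi(B)$ is a layer. An element evicted from $B$ keeps its credit until the pass ends.

> **Algorithm 2: Centralized Phase I.**
> 1. Run the tracker to obtain $P$ and $s$.
> 2. For each $v\in T(s)$, and for $t=1,\dots,m$, run the filter on $V$ with $N$ layer processes. Process $i$ starts from the credit vector $\sum_{h<t}\chi(B_{i,h})$ and the empty set. Let $B_{i,t}$ be its final weighted set.
> 3. Output $P$ and all stored pairs.

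> **Algorithm 3: Centralized Phase II.**
>
> For each target $v\in T(s)$, let $W$ be the set of elements stored in its $m$ passes. For each copy $i$, whose index we omit:
> 1. Recover $B_1,\dots,B_m$ and put $z_m=\sum_t\chi(B_t)$.
> 2. For $t=m,\dots,1$, start the layer process from $(z_t,B_t)$. Feed it elements of $W\setminus D$ until none has positive gain. Let $B'_t$ be the resulting set, and put $z_{t-1}=z_t-\chi(B_t)+\chi(B'_t)$.
> 3. For $t=0,\dots,m$, remove the tokens of elements of $D$ from the support of $z_t$, and round the rest by Lemma 2.2.
>
> Return the best of these solutions and the greedy solution on $P\setminus D$.

Both algorithms are well defined. Each new starting vector is dominated by the final credit vector of the preceding run, so it is a credit vector. In step 2 of Phase II, every feed makes the residual of a new token zero, so each element is fed at most $\ell$ times for each $t$. Finally,
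$$z_t=\sum_{h\le t}\chi(B_h)+\sum_{h>t}\chi(B'_h),\tag{3}$$
so the support of $z_t$ is a union of $m$ layers.

**Theorem 4.1.** *Algorithms 2 and 3 form a deterministic $(2+O(\varepsilon))$-approximation against an adaptive adversary for every matroid. The summary has size $(k+d)\operatorname{poly}(1/\varepsilon)$.*

*Proof.* By Lemma 3.1, the summary has size $O(K+|T(s)|\,mN)$.

Fix $D$ and an optimal feasible set $O\subseteq V\setminus D$. By Corollary 3.4, we may assume that some target satisfies $v\le f(O)<(1+\varepsilon)v$. Then $f_v(O)=v$.

For one copy, let $e_t$ and $g_t$ denote its earnings and final gains in pass $t$ of Phase I. Sum Lemma 3.1 over the passes and average over the copies. This gives a copy with
$$\sum_{t=1}^m\big(e_t(D)+g_t(O\setminus W)\big)\le\frac{2mKv}{N}=2\varepsilon v.\tag{4}$$
Fix this copy and let $Z=\max_{0\le t\le m}|z_t|$.

We first bound $v$ using a single layer $t$. Let $c^0=\sum_{h\le t}\chi(B_h)$. Let $c^1$ be the credit vector at the end of pass $t$ in Phase I. Let $c^2$ be the credit vector when the feeding for layer $t$ ends in Phase II. Then $c^0\le c^1$ and $c^0\le z_t\le c^2$.

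Let $a$ and $a'$ be the amounts earned in these two runs. We have $|c^1|-|c^0|\le a$ and $|c^2|=|z_t|+a'$. The two runs together take the weighted set from $\emptyset$ to $B'_t$, so (2) gives
$$|c^1|+|c^2|-|c^0|\le|z_t|+a+a'\le|z_t|+(1+1/\varepsilon)\,y(B'_t).$$

Next we bound the residuals. For $u\in O\setminus W$, inequality (1) and the monotonicity of prices give
$$r(u\mid c^1)\le(1+\varepsilon)\pi_{B'_t}(u)+g_t(u).$$
An element $u\in O\cap W$ has gain zero when the feeding ends in Phase II, so
$$r(u\mid c^2)\le(1+\varepsilon)\pi_{B'_t}(u).$$
By Lemma 2.1, these prices sum over $O$ to at most $y(B'_t)$. Lemma 2.3 with $O_1=O\setminus W$ and $O_2=O\cap W$ now yields
$$v\le|z_t|+\big(1+1/\varepsilon+m(1+\varepsilon)\big)\,y(B'_t)+2\varepsilon v+m\,g_t(O\setminus W).$$

Average this over $t=1,\dots,m$. We have $\sum_ty(B'_t)=|z_0|\le Z$ and $(1+1/\varepsilon)/m\le2\varepsilon$. Hence
$$v\le(2+3\varepsilon)Z+2\varepsilon v+\sum_tg_t(O\setminus W).\tag{5}$$

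Take $t$ with $|z_t|=Z$, and let $X$ be the support of $z_t$ without the tokens of deleted elements. Phase II feeds no deleted element. By (3), the removed tokens therefore carry credit at most $\sum_he_h(D)$. Since $z_t$ is a credit vector, the rounded solution $S$ satisfies
$$f(S)\ge G(X)\ge z_t(X)\ge Z-\sum_he_h(D)\ge\Big(\frac{1-2\varepsilon}{2+3\varepsilon}-2\varepsilon\Big)v.$$
The last step uses (4) and (5). ∎

## 5 Streaming Setting

We first give a general reduction. Call a gain process with a fixed initial state *$(\rho,b)$-stable*, where $b\ge1$, if it meets two conditions.

First, after $t$ feeds its state can be stored, and its gains evaluated, in $O(t+1)$ words.

Second, it has a deterministic *completion routine*. The routine receives the state, a set $D$, and a set $H$ disjoint from $D$. It returns a feasible set $S$ made of elements of $H$ and of fed elements outside $D$. For every feasible $O$,
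$$f_v(S)\ge\frac v\rho-\big(v-f_v(O)\big)-b\,\big(e(D)+g(O\setminus H)\big),\tag{6}$$
where $e$ and $g$ refer to the state before completion. To establish (6), it suffices to prove the same bound with $f_v(O)/\rho$ in place of the first two terms.

> **Algorithm 4: Streaming Phase I.**
> 1. Run the tracker. For each $v\in T(s)$, keep a filter with $N=\lceil bK/\varepsilon\rceil$ copies of the process.
> 2. Give each arriving element to all filters, and then to the tracker.
> 3. Just before the tracker raises $s$ to $s'$, drop the filters whose targets are not in $T(s')$. For each $v\in T(s')\setminus T(s)$, start a new filter and give it the current set $P$.
> 4. At the end, output $P$ and all stored pairs.

In Phase II we complete every copy of every filter, with $H=W\setminus D$ for that filter's stored set $W$. We return the best of these solutions and the greedy solution on $P\setminus D$.

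**Theorem 5.1.** *Suppose that a $(\rho,b)$-stable process exists for every target, where $q+1\le\rho=O(1)$. Then Algorithm 4 is a deterministic single-pass $(\rho+O(\varepsilon))$-approximation against an adaptive adversary. Its memory and summary size are $O(b(k+d)\varepsilon^{-2}\log\varepsilon^{-1})$.*

*Proof.* Each filter stores at most $N$ pairs, and states are recovered one at a time by replay. This gives the memory bound.

Fix $D$ and an optimal feasible set $O^*\subseteq V\setminus D$. By Corollary 3.4, we may assume that a final target satisfies $v\le f(O^*)<(1+\varepsilon)v$.

Consider the moment when the filter for $v$ was started. The tracker's value $s$ just before that moment satisfied $v>s/\varepsilon$. The elements that this filter never receives are those in $U\setminus P$ at that moment. By Lemma 3.3(a), their optimum is at most $s<\varepsilon v$. So the part $O$ of $O^*$ that the filter receives has $f_v(O)\ge(1-\varepsilon)v$.

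Since $O$ avoids $D$, we have $O\setminus H=O\setminus W$. By Lemma 3.1, some copy satisfies
$$b\,\big(e(D)+g(O\setminus H)\big)\le 2bKv/N\le2\varepsilon v.$$
By (6), its completion has value at least $(1/\rho-3\varepsilon)v$. ∎

We now give a stable process for one matroid. Set
$$m=1/\varepsilon,\qquad\ell=m^2,\qquad\alpha=1.146,\qquad\beta=\alpha/m.$$

The *token process* keeps a set $X$ of tokens and a weighted independent set $B$, both initially empty. Let $w(u)=\max_jG((u,j)\mid X)$. The gain of $u$ is $w(u)$ if $w(u)>\beta\pi_B(u)$, and zero otherwise. Feeding $u$ adds a maximizing token $x$ to $X$ and sets $c(x)=w(u)$. It also inserts $u$ into $B$ with weight $\pi_B(u)+w(u)$.

Gains never increase. By Lemma 2.1,
$$e(V)=c(X)=y(B)=G(X)\le v,$$
so this is a gain process. Extend $c$ by zero outside $X$. By submodularity and monotonicity, $c$ is a credit vector. Using the set $X+x$ in the definition of the residual shows that $r(u\mid c)\le w(u)$.

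The following lemma is proved in Appendix C.

**Lemma 5.2 (Peeling).** *For every $Y\subseteq X$, a greedy algorithm finds a layer $I\subseteq Y$ with $c(I)\ge\frac{\beta}{1+\beta}c(Y)$.*

**Theorem 5.3.** *For every matroid, there is a deterministic single-pass $3.147$-approximation against an adaptive adversary, with memory and summary size $O(k+d)$.*

*Proof.* We show that the token process is stable. Its state grows by $O(1)$ words per feed.

To complete it, feed elements of $H$ until none has positive gain. Every such feed adds a new token, so this terminates. In the resulting state, $w(u)\le\beta\pi_B(u)$ for $u\in H$. For all other $u$ we have $w(u)\le\beta\pi_B(u)+g(u)$, where $g$ is the gain before completion.

Apply Lemma 2.3 with $c^0=c^1=c^2=c$, $O_1=O$ and $O_2=\emptyset$. Since $\pi_B(O)\le y(B)=G(X)$, we obtain
$$f_v(O)\le(1+2\varepsilon+\alpha)\,G(X)+m\,g(O\setminus H).\tag{7}$$

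Let $Y$ be the set of tokens in $X$ whose elements are not in $D$. Then $c(Y)=G(X)-e(D)$. Apply Lemma 5.2 $m$ times, each time removing the layer found. The union of these $m$ layers has credit at least $\kappa\,c(Y)$, where $\kappa=1-(1+\beta)^{-m}$. By Lemma 2.2 we can round it to an independent set $S$ that avoids $D$, with
$$f_v(S)\ge\kappa\big(G(X)-e(D)\big).$$

Together with (7), this shows that the process is $(\rho,m)$-stable for
$$\rho=\frac{1+\alpha+2\varepsilon}{1-(1+\alpha/m)^{-m}}=\frac{1+\alpha}{1-\exp(-\alpha)}+O(\varepsilon)<3.1463+O(\varepsilon).$$
Now apply Theorem 5.1 with a sufficiently small constant $\varepsilon$. ∎

**Corollary 5.4.** *Against an adaptive adversary, deterministic single-pass algorithms with $O((k+d)\varepsilon^{-2}\log\varepsilon^{-1})$ memory achieve ratio $2+O(\varepsilon)$ for a cardinality constraint and $4q+O(\varepsilon)$ for $q$ matroids.*

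*Proof.* For $q$ matroids, complete the swapping process by feeding $H$ and returning $S\setminus D$. Afterwards every element of $H$ has gain zero. Lemma 3.2 then shows that the process is $(4q,1)$-stable.

For a cardinality constraint, keep a set $A$. The gain of $u$ is $f_v(u\mid A)$ if $|A|<k$ and $f_v(u\mid A)\ge v/(2k)$, and zero otherwise. Feeding $u$ adds it to $A$. This is a gain process. To complete it, feed $H$ and return $A\setminus D$.

If $|A|=k$ at the end, then $f_v(A)\ge v/2$. Otherwise submodularity gives
$$f_v(O)\le f_v(A)+v/2+g(O\setminus H).$$
Since $f_v(A\setminus D)\ge f_v(A)-e(D)$, inequality (6) holds in both cases with $\rho=2$ and $b=1$. Apply Theorem 5.1. ∎

These algorithms also handle streams in which up to $d$ deletions are interleaved with the insertions. We record the deleted identifiers and run Phase II whenever a solution is requested. The adversary may watch the entire memory throughout.

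## 6 The Power of an Adaptive Adversary

One might hope to convert any oblivious summary into an adaptive one of similar size and quality. This is impossible, even with unlimited computation.

**Theorem 6.1.** *Let $k=2^L-1$, let $\sigma\ge d\ge1$, and put $\eta=(\log_2(\sigma/d)+4)/L$. There are instances of the following two kinds, with feasible sets of size at most $k$. In both, every summary $W$ with $|W|\le\sigma$ admits a set $D$ with $|D|\le d$ and $\operatorname{opt}(V\setminus D)=1$ such that the stated bound holds.*

1. *A coverage function and a partition matroid, with $\operatorname{opt}(W\setminus D)\le1-1/e+\eta$.*
2. *An additive function and a downward-closed constraint, with $\operatorname{opt}(W\setminus D)\le\eta$.*

*On the same instances, $k$ elements suffice for expected value $1-\varepsilon$ against an oblivious adversary.*

*Proof.* Assume $\eta<1$, as the bounds are trivial otherwise. The ground set consists of more than $\max\{\sigma,d/\varepsilon\}$ disjoint groups. For each level $j=0,\dots,L-1$, a group has $2^j$ elements of weight $2^{-j}/L$. So it has $k$ elements and total weight $1$. Let $y_h(S)$ be the weight of $S$ in group $h$.

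Given $W$, let $n_h$ be its size in group $h$, and put $Q=2\sigma/d$. In each group, delete the elements of $W$ at levels with $2^j\le n_h/Q$. This deletes at most $\sum_h2n_h/Q\le d$ elements.

Each remaining level of group $h$ contributes weight at most $\frac1L\min\{1,n_h2^{-j}\}$. At most $\log_2Q+1$ of these levels have $2^j\le n_h$. The others contribute at most $2/L$ together. Hence $y_h(W\setminus D)\le\eta$ for every $h$. Moreover, some group is disjoint from $W$, and therefore from $D$.

For the first instance, each level is a part of the matroid, and level $j$ has capacity $2^j$. Let
$$f(S)=1-\prod_h\big(1-y_h(S)\big).$$
This is a coverage function: it is the probability that $S$ contains a marked element when each group independently marks one element according to the weights. A whole group is independent and has value $1$.

An independent $S\subseteq W\setminus D$ has $\sum_hy_h(S)\le1$ and $y_h(S)\le\eta$. By concavity of the logarithm, $1-y\ge(1-\eta)^{y/\eta}$ for $y\in[0,\eta]$. Thus
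$$1-f(S)\ge(1-\eta)^{1/\eta}\ge(1-\eta)/e.$$

For the second instance, the objective is total weight and the feasible sets are the subsets of a single group. The bound is immediate.

In both instances, a uniformly random group avoids a fixed $D$ with probability at least $1-\varepsilon$. ∎

For $d=k$ and $\sigma=(k+d)^{1+o(1)}$ we have $\eta=o(1)$. So no such summary beats $e/(e-1)$ by a constant for matroids. For general downward-closed constraints, no such summary achieves any constant ratio.

## 7 Conclusion and Future Work

Summaries of size $O(k+d)$ suffice for submodular maximization over matroids even when the adversary sees everything. In the streaming setting they match the best ratio known without deletions.

We have not determined the optimal centralized ratio, which for summaries of linear size lies between $e/(e-1)$ and $2$. Our two algorithms for a single matroid make a number of oracle calls exponential in $\operatorname{poly}(1/\varepsilon)$, and it would be useful to remove this dependence. Non-monotone objectives are also open, because truncation at the target need not preserve their submodularity.

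## A Proofs Omitted in Section 2

*Proof of Lemma 2.1.* For $\lambda\ge0$, let $B_\lambda$ be the set of members of weight greater than $\lambda$. The definition of prices says that
$$u\in\operatorname{span}(B_\lambda)\iff\lambda<\pi_B(u).\tag{8}$$

Consider an insertion of $u$. The change in $y(B)$ and the new price of $u$ are immediate. For $\lambda\ge\pi_B(u)$, the set $B_\lambda$ loses no member. For $\lambda<\pi_B(u)$, either $u$ was already a member and $B_\lambda$ is unchanged, or $u$ replaces another element of its circuit in $B_\lambda+u$. The span is preserved in both cases. So no span shrinks, and by (8) no price falls.

For an independent set $O$,
$$\pi_B(O)=\int_0^\infty|O\cap\operatorname{span}(B_\lambda)|\,d\lambda\le\int_0^\infty|B_\lambda|\,d\lambda=y(B).\qquad∎$$

*Proof of Lemma 2.3.* Fix a coin $j$, and let $T_j=V\times\{j\}$. For $a\in\{1,2\}$, the function $h_a(Y)=G(Y)-c^a(Y)$ is submodular and nonnegative, hence subadditive.

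For each $u\in O_a$, take a set that attains the residual $r((u,j)\mid c^a)$. Let $X_a$ be the union of these sets. Then
$$O_a\times\{j\}\subseteq X_a,\qquad h_a(X_a)\le\sum_{u\in O_a}r(u\mid c^a).$$

Put $Y_a=X_a\setminus T_j$. The set $R(Y_a)$ is independent of coin $j$. Conditioning on this coin, and using $G(Y_a)\ge c^a(Y_a)$, gives
$$G(X_a)\ge\tfrac1m\,\mathbb Ef_v(O_a\cup R(Y_a))+\big(1-\tfrac1m\big)c^a(Y_a).$$
Also $c^a(X_a)\le c^a(Y_a)+c^a(T_j)$. Therefore
$$\mathbb Ef_v(O_a\cup R(Y_a))\le c^a(Y_a)+m\,c^a(T_j)+m\sum_{u\in O_a}r(u\mid c^a).\tag{9}$$

For every outcome of the coins, submodularity and monotonicity give
$$f_v(O_1\cup O_2)+f_v(R(Y_1\cap Y_2))\le f_v(O_1\cup R(Y_1))+f_v(O_2\cup R(Y_2)).$$
Take expectations, and use (9) and $G(Y_1\cap Y_2)\ge c^0(Y_1\cap Y_2)$. The terms involving $Y_1$ and $Y_2$ are then
$$c^1(Y_1)+c^2(Y_2)-c^0(Y_1\cap Y_2)=(c^1-c^0)(Y_1)+(c^2-c^0)(Y_2)+c^0(Y_1\cup Y_2).$$
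This is at most $|c^1|+|c^2|-|c^0|$. Finally, average over $j$. The average of $c^a(T_j)$ is $|c^a|/\ell$, which proves the lemma. ∎

## B Proofs Omitted in Section 3

*Proof of Lemma 3.2.* Let $a=e(V)=w(A)=f_v(A)$. Let $\Pi$ be the sum, over all feeds of positive gain, of the $q$ prices of the fed element at that moment. The acceptance rule gives $\Pi\le a/2$, and Lemma 2.1 gives $\sum_hy(B^h)=qa-\Pi$.

Each element of $A\setminus S$ was evicted from some $B^h$. Its weight was then counted as a price in $\Pi$. Hence
$$a\ge w(S)\ge a-\Pi\ge a/2.$$
By submodularity, $f_v(S\setminus D)\ge w(S\setminus D)\ge w(S)-e(D)$.

Every $u$ satisfies $f_v(u\mid A)\le2\sum_h\pi_{B^h}(u)+g(u)$. Summing over $O$ and using Lemma 2.1 gives
$$f_v(O)\le a+2(qa-\Pi)+g(O)=(2q-1)a+2(a-\Pi)+g(O)\le4q\,w(S)+g(O).\qquad∎$$

*Proof of Lemma 3.3.* While $s=0$, the set $P$ collects all elements of positive value. While $s>0$, it is the set stored by a filter with target $s$ and $N_0=100qK$ swapping processes.

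Whenever $|P|=6K$, we set
$$s\leftarrow\max\Big\{2s,\ \min_{u\in P}f(u)\Big\}.$$
We then run a fresh filter with the new target on the old set $P$. Its stored set becomes the new $P$, and we repeat if necessary.

There are only $O(\log N_0)$ consecutive repetitions. Indeed, the first one makes $s\ge\min_{u\in P}f(u)$, and each later one at least doubles $s$. Once $s>N_0\min_{u\in P}f(u)$, an element of least value is discarded. The memory is $O(K)$, by replay.

For (a), consider any one of these filters, with target $v$. It stores at most $6K$ elements, so its processes earn at most $12Kv$ together. Let $O$ be a feasible set of elements that it discarded. Their gains sum to at most $kv$. Averaging Lemma 3.2 over the processes gives
$$f_v(O)\le\frac{48qKv+kv}{N_0}<\frac v2,$$
and hence $f(O)<v/2$. Every element of $U\setminus P$ either has value zero or was discarded by one of the filters. The targets at least double each time. By subadditivity, $\operatorname{opt}(U\setminus P)\le s/2+s/4+\dots\le s$.

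For (b), it suffices to check the moments when $s$ changes, because $U$ only grows. If the new value is $\min_{u\in P}f(u)$, then some element of $P$ survives the deletions, and its value is at least $s$.

Otherwise the new value is $2v$, where the filter with target $v$ has just stored $6K$ elements. Its processes have earned at least $6Kv$, of which at most $2dv$ comes from $D$. By Lemma 3.2, their solutions $S_i$ satisfy
$$\sum_if_v(S_i\setminus D)\ge3Kv-2dv\ge Kv.$$
So one of the sets $S_i\setminus D$ has value at least $v/(100q)=s/(200q)$. ∎

## C Proof Omitted in Section 5

*Proof of Lemma 5.2.* For a token $x\in X$, let $a_x$ be the price of its element just before $x$ was added. Let $b_x=a_x+c(x)$ be the price just afterwards. The acceptance rule gives $c(x)>\beta a_x$, so
$$c(x)\ge\frac\beta{1+\beta}\,b_x.\tag{10}$$

For $\lambda\ge0$, let $A_\lambda=\{x\in X:a_x\le\lambda<b_x\}$. We claim that $A_\lambda$ is a layer. Just before a token $x\in A_\lambda$ is added, its element lies outside $\operatorname{span}(B_\lambda)$, by (8). The elements of all earlier tokens of $A_\lambda$ have price above $\lambda$, because prices never fall. They therefore lie in this span. So the element of $x$ is not spanned by the earlier ones, and the claim follows by induction.

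The layers are the independent sets of a matroid on the tokens, obtained by replacing each element with parallel copies. Let $I$ be a layer in $Y$ that maximizes $b(I)$, found by the matroid greedy algorithm. Then
$$b(I)=\int_0^\infty\operatorname{rank}\{x\in Y:b_x>\lambda\}\,d\lambda\ \ge\int_0^\infty|A_\lambda\cap Y|\,d\lambda=\sum_{x\in Y}(b_x-a_x)=c(Y).$$
By (10), $c(I)\ge\frac\beta{1+\beta}c(Y)$. ∎
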